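\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BAR}{Bar}

\title{Ramified roots in homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine how commutative a $K(n)$-local ring spectrum can be if
  it contains a ramified algebraic integer. For $k \geq 2$, a ring of
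  $p$-adic integers with ramification index $e>1$ maps to $\pi_0$ of a
  nonzero $K(n)$-local $E_k$-ring if and only if $k=2$ and $e<p$. The
  obstructions also apply to roots of $v_m$. They imply that an even
  periodic $E_2$-ring of finite height with regular coefficients is
  Landweber exact.
\end{abstract}

\section{Introduction}

The ring of integers in a $p$-adic field is built from $\mb Z_p$ in two
steps: we adjoin roots of unity of order prime to $p$, and then a root
of an Eisenstein polynomial. The first step is \'etale and lifts to ring
spectra with any amount of commutativity. The second can often be
carried out for associative ring spectra \cite{ABM}, but for
commutative ones it is obstructed. Schw\"anzl--Vogt--Waldhausen found
the first obstruction, to lifting $\mb Z[i]$ to the sphere \cite{SVW}.
Building on arguments of Hopkins and Lawson and a theorem of Hahn
\cite{Hahn}, Devalapurkar excluded ramified roots of unity from all
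nonzero $K(n)$-local $H_\infty$-rings \cite{Dev}. For $E_\infty$-rings
this is now explained by the chromatic Nullstellensatz \cite{BSY}: a
nonzero $K(n)$-local one maps to a Lubin--Tate theory, where $p$ is a
regular parameter.

Lawson \cite{Law} constructed radicals of units in $E_\infty$-rings by
twisting group algebras, and raised the problems of treating
$E_k$-rings and of extracting roots of nonunits. Devalapurkar asked
specifically whether a $K(n)$-local $E_k$-ring, for finite $k$, can
contain a primitive $p$'th root of unity. Here both the Nullstellensatz
and Hahn's theorem fail, because Burklund has constructed $K(n)$-local
$E_k$-rings in which $p,v_1,\dots,v_{n-1}$ are nilpotent \cite{Bur}.

Our first result answers this question, along with its analogue for
every $p$-adic field (Theorem~\ref{thm:main}). \emph{Let $\cO$ be the
ring of integers in a finite extension of $\mb Q_p$ of ramification
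index $e$, and let $k \geq 2$ and $n \geq 1$. There is a nonzero
$K(n)$-local $E_k$-ring $R$ with a ring map $\cO \to \pi_0 R$ if and
only if either $e=1$, or $k=2$ and $e<p$.} Thus for odd $p$ the root
$\zeta_p$ occurs in $E_2$-rings at every height and never in
$E_3$-rings, while $\zeta_{p^2}$ and $\sqrt[p]{p}$ never occur in
$E_2$-rings. At $p=2$, an $E_2$-ring containing $\sqrt{-1}$ is
$K(n)$-acyclic for all $n \geq 1$. No flatness or evenness is assumed.
More generally, a $p$'th root of $v_m$ in an $E_2$-ring, or any proper
root of $v_m$ in an $E_3$-ring, destroys all finite heights above $m$
(Theorem~\ref{thm:radicals}).

Our second result concerns all even periodic $E_2$-rings with regular
coefficients (Theorem~\ref{thm:dimension}). \emph{If $\pi_0 R$ is a
regular local ring and the formal group has finite height $n$ over the
residue field, then $n \leq \dim \pi_0 R$.} In dimension zero this is
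the familiar fact that Morava $K$-theory is not an $E_2$-ring. In
general it implies that \emph{$R$ is Landweber exact}. It also proves
Angeltveit's prediction \cite[\S 5]{Ang} that the topological
Hochschild cohomology of $2$-periodic Morava $K$-theory is finite over
Lubin--Tate theory for every choice of associative multiplication.

The obstructions start from the Hopkins--Mahowald theorem, by which an
$E_2$-ring with $p=0$ is $K(n)$-acyclic. To use it we need to kill
elements while keeping an $E_2$-structure, and this is possible for
elements that come from an $E_3$-ring acting centrally. Since the
Browder bracket is a derivation, $p$'th powers in a free $E_2$-algebra
over $\Fp$ are central in this sense. This is the source of the
threshold $e=p$. For $E_3$-rings some cases were already within reach:
Burklund's $E_2$-structures on quotients by cubes give the obstruction
for $e \geq 3$ when $p$ is odd, and for $e \geq 6$ when $p=2$.

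The examples are centers of categories twisted by Brauer classes, or
equivalently Hochschild cohomology spectra of Thom spectra over tori as
in \cite{BSS,HL}. That such centers can be ramified is Angeltveit's
discovery. At height one he showed that they are extensions of degree
at most $p-1$, and our construction for $e \leq p-2$ is essentially
his. The new case is $e=p-1$ at higher heights, which is the one needed
for $\zeta_p$. There we use the obstruction theorems to prove that the
construction terminates.

\subsection*{Further directions}

We do not compute the degree of the extension containing $\zeta_p$, or
the degrees of Angeltveit's extensions. The equation that we solve is
$p = \text{unit}\cdot(q_0 \cdots q_{r-1})^{p-1}$, which resembles the
equation for a flag of subgroups of the $p$-torsion of a formal group
with generators of its subquotients. It would be interesting to know
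exactly which rings of level structures are realized by $E_2$-rings. We
settle the case of full level structures in Example~\ref{exam:tower}.

\subsection*{Conventions and background}

Spectra are $p$-local, and $1 \leq n < \infty$. We choose polynomial
generators of $MU_*$ that include the $v_m$, and put $v_0=p$ and
$I_m=(v_0,\dots,v_{m-1})$. For a complex oriented $R$, the two images of
$I_m$ in $MU_*R$ generate the same ideal, and the two images of $v_m$
agree modulo it. A ring spectrum is \emph{even} if its odd homotopy
groups vanish, and \emph{even periodic} if it also has a unit in degree
$2$. We use such a unit to move elements into degree zero. An example is
the periodic bordism $E_\infty$-ring $MUP$.

If $Z$ is an $E_{k+1}$-ring, an \emph{$E_k$-$Z$-algebra} is a
$Z$-module in the $\infty$-category of $E_k$-rings. The left and right
versions are interchanged by reversing $Z$, and an $E_{k+1}$-map
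$Z \to R$ gives $R$ both structures. The relative tensor product of two
$E_k$-$Z$-algebras is an $E_k$-ring. We write $P_k(V)$ for the free
$E_k$-algebra on $V$, augmented by sending $V$ to zero, and
$\BAR(A)=\mb S \otimes_A \mb S$ for an augmented algebra $A$.

We use the following known results, also in their graded forms.
\begin{enumerate}
\item\label{f:bar} There is an equivalence of $E_{k-1}$-algebras
  $\BAR P_k(V) \simeq P_{k-1}(\Sigma V)$ \cite[\S 5.2]{HA}. The $j$'th
  summand of $P_2(V)$ is an extended power indexed by the space of
  unordered $j$-tuples of distinct points in the plane, which is
  equivalent to a connected complex of dimension $j-1$.
\item\label{f:cohen} The homotopy of an $E_2$-$\Fp$-algebra has a
  Browder bracket, which is a derivation in each variable, and an
  operation $\xi\co \pi_{2s-1} \to \pi_{2ps-1}$, which is a
  Dyer--Lashof operation on $E_\infty$-algebras. Let $p$ be odd and
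  give $x$ degree $0$ and weight $1$. Then $H_*(P_2(x);\Fp)$ is free
  graded-commutative on $x$ and classes of (weight, degree) equal to
  $(2p^i,2p^i-1)$ for $i \geq 0$ and $(2p^i,2p^i-2)$ for $i \geq 1$.
  The ring $H_*(P_3(x);\Fp)$ is free graded-commutative on $x$ and
  classes whose degree is at least their weight \cite[III]{CLM}.
\item\label{f:stein} The conjugate Milnor generators of degrees
  $2p^i-1$ in $\pi_*(\Fp \otimes \Fp)$ are carried each to the next by
  $\xi$, up to a unit \cite[III.2]{BMMS}.
\item\label{f:center} A map $\phi\co A \to R$ of $E_2$-algebras has a
  centralizer $\mf z(\phi)$, an $E_2$-algebra mapping to $R$. Its
  underlying object is the spectrum of maps $A \to R$ of modules over
  $\int_{S^1 \times \mb R} A$. The center $\mf z(A)=\mf z(\mathrm{id}_A)$
  is an $E_3$-algebra. Both $A$ and $\mf z(\phi)$ are
  $E_2$-$\mf z(A)$-algebras, by evaluation and by composition
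  \cite[\S 5.3.1]{HA}. If $A=P_2(V)$, then $\mf z(A)$ is the fiber of
  the map $A \to \Map(\Sigma V,A)$ adjoint to the bracket
  \cite{Fra}, \cite[\S 7.3.5]{HA}.
\item\label{f:even} The ring $\mb S[y_1,\dots,y_d]=\mb S[\mb N^d]$,
  whose double bar construction is $\mb S[(\mb{CP}^\infty)^d]$, has an
  $E_2$-cell structure with only even cells. Hence any $d$ elements in
  $\pi_0$ of an even $E_2$-ring are the images of the $y_j$ under an
  $E_2$-map \cite[3.11]{ABM}, \cite[B.1]{Wag}.
\end{enumerate}

\section{Free quotients}

The obstructions are easiest to find in a quotient where we kill some
elements together with all $E_2$-operations on them. We will compare
this with ordinary quotients in \S\ref{sec:radicals} and
\S\ref{sec:regular}.

\begin{defn}
  Let $F=P_2(x_1,\dots,x_r)$, where each $x_j$ has degree $0$ and
  weight $1$. A \emph{test module} is one of the following graded left
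  $F$-modules $N$: the module $\mb S$, or, when $r=1$ and $p$ is odd,
  the cofiber $F/x_1$.
\end{defn}

In either case there are maps $F \to N \to \mb S$. Elements
$x_1,\dots,x_r \in \pi_0 R$ of an $E_2$-ring determine a map $F \to R$,
and we write $1$ for the image of the unit in $R \otimes_F N$. For
$N=\mb S$ this spectrum is an $E_1$-ring, denoted $R \mm x$. For
$N=F/x_1$ it is the cofiber $R/x_1$.

\begin{lem}\label{lem:extend}
  Let $Y$ be a free $E_3$-ring on classes of degree $0$ and weight
  $c>0$. Let $M$ be a graded left $Y$-module whose weight $cj$ part is
  $(2j-1)$-connective for all $j \geq 1$. Then every element of
  $\pi_0 M$ of weight zero is the image of $1$ under a graded
  $Y$-module map $\mb S \to M$. The same holds over $\Fp$.
\end{lem}

\begin{proof}
  Build the $Y$-module $\mb S$ from $Y$ by attaching free modules one
  weight at a time. Applying $\mb S \otimes_Y (-)$ shows that the
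  subquotient added in weight $cj$ is free on the weight $cj$ part of
  $\BAR Y$. By (\ref{f:bar}) this spectrum has cells of dimension at
  most $j+(j-1)$. The obstruction to extending is a map from its
  desuspension to $M_{cj}$, and so is null.
\end{proof}

\section{Central powers}

We begin with a calculation over $\Fp$. Fix an even integer $d \geq 0$.
Let $W_0$ be the free $E_2$-$\Fp$-algebra on classes $x_1,\dots,x_r$ of
degree $0$, classes $h_1,\dots,h_r$ of degree $d$, and finitely many
further classes of even degree. Let $W$ be obtained by attaching an
$E_2$-cell of dimension $d+1$ along
\[
  f = \sum_j x_j^p h_j.
\]
Pushing out along the augmentation of $W_0$ gives a map
$\epsilon\co W \to T$, where $T$ is the free $E_2$-$\Fp$-algebra on a
class $\tau$ of degree $d+1$.

\begin{prop}\label{prop:surjective}
  For any test module $N$, the map $W \otimes_F N \to T$ induced by
  $\epsilon$ is surjective on homotopy groups.
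\end{prop}

\begin{proof}
  In this proof everything, including $F$ and $N$, is tensored with
  $\Fp$. Let $G$ be the free $E_2$-algebra on $\tau$ and the generators
  of $W_0$. Grade it by triples, counting the $x_j$, the other
  generators of $W_0$, and $\tau$. Its part in gradings $(*,0,0)$ is
  $F$, and its part in gradings $(0,0,*)$ is $T$.

  We have $[x_j^p,y]=p\,x_j^{p-1}[x_j,y]=0$ for every $y$. By
  (\ref{f:center}), $x_j^p$ lifts to a class $t_j \in \pi_0 \mf z(G)$ of
  grading $(p,0,0)$. This makes $G$ a graded $E_2$-algebra over
  $Y=P_3(t_1,\dots,t_r)$. Form the graded $E_2$-algebra
  \[
    \bar G = G \otimes_Y \Fp,
  \]
  in which the $x_j^p$ vanish. Its part in gradings $(*,0,0)$ is
  $\bar F = F \otimes_Y \Fp$. The natural map
  \begin{equation}\label{eq:G}
    G \otimes_F \bar F \to \bar G
  \end{equation}
  is an equivalence, since it is one in each degree of the bar
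  construction. All gradings are nonnegative, so projection onto
  gradings $(0,0,*)$ is a split surjective $E_2$-map
  $\bar\epsilon\co \bar G \to T$.

  Next we replace $G$ by $W$ in \eqref{eq:G}. Choose a nullhomotopy
  $\nu$ of $f$ in the part of $\bar G$ in gradings $(*,*,0)$. Extend
  $W_0 \to \bar G$ to an $E_2$-map $\psi\co W \to \bar G$ using the
  nullhomotopy $\nu+\tau$. Filter $\bar G$ increasingly by its last
  grading, and filter $W$ by putting $W_0$ in filtration $0$ and the
  new cell in filtration $1$. Then $\psi$ is a filtered map whose
  associated graded is the natural map $G \to \bar G$. The $W$-linear
  map
  \[
    W \otimes_F \bar F \to \bar G
  \]
  therefore has associated graded \eqref{eq:G}. The filtrations are
  exhaustive and bounded below, so this map is an equivalence.

  The composite $\bar\epsilon\psi$ is the augmentation on $W_0$, and
  $\nu$ contributes nothing to its value on the cell because
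  $\pi_{d+1}\Fp=0$. Thus $\bar\epsilon\psi \simeq \epsilon$ under $W_0$.
  It follows that the map $W \otimes_F \bar F \to T$, induced by
  $\epsilon$ and the augmentation of $\bar F$, is surjective on
  homotopy groups.

  It remains to factor the augmentation of $\bar F$ through $N$ as a
  map of graded $F$-modules. This is immediate when $N$ is the unit.
  Otherwise $p$ is odd and $N=F/x_1$. The action of $Y$ on $F$ commutes
  with left multiplication, so it is given by a graded $E_1$-map
  $Y \to F$, and we need a $Y$-module map $\Fp \to N$ preserving $1$.
  By (\ref{f:cohen}), $\pi_* N$ is spanned by monomials in one exterior
  class of weight $2$ and degree $1$ and in classes whose degree is at
  least $2/3$ of their weight. In weight $pj$ it therefore vanishes
  below degree $(2pj-1)/3 > 2j-1$, and Lemma~\ref{lem:extend} applies.
\end{proof}

\begin{thm}\label{thm:E2}
  Let $R$ be an $E_2$-ring and $x_1,\dots,x_r \in \pi_0 R$. Suppose that
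  \[
    v_m \in I_m + (x_1^p,\dots,x_r^p) \quad\text{in } MU_* R.
  \]
  Then $1=0$ in $K(n)_*(R \otimes_F N)$ for every test module $N$ and
  every $n \geq m$.
\end{thm}

\begin{proof}
  Write $v_m=\sum_{i<m} a_i v_i+\sum_j x_j^p h_j$. Let $U$ be the free
  $E_2$-$MU$-algebra on classes $x_j,h_j,a_i$ of the appropriate
  degrees, with one cell attached to impose this relation. There is a
  map $U \to MU \otimes R$ under $F$. It suffices to show that $1$
  vanishes in $K(n) \otimes_{MU} M$, where $M=U \otimes_F N$.

  Grade $U$ by giving $x_j$ weight $1$, $h_j$ weight $-p$, and the $a_i$
  and the cell weight $0$. Let $U_0$ be $MU$ with an $E_2$-cell attached
  along $v_m$. Sending the generators to zero gives graded maps
  $U \to U_0 \to \Fp$. After applying $\Fp \otimes_{MU} (-)$ these become
  \[
    W \xrightarrow{\epsilon} T \to \Fp \otimes_{MU} \Fp,
  \]
  with $d=2p^m-2$.

  Let $k(i)$ be connective Morava $K$-theory as an associative
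  $MU$-algebra \cite{Ang}, with $k(0)=\mb Z_{(p)}$. For a connective
  $MU$-module $L$, the cofiber sequence for $k(i)/v_i=\Fp$ gives a
  Bockstein
  \[
    Q_i\co \pi_{2p^i-1}(\Fp \otimes_{MU} L) \to
    \pi_0(k(i) \otimes_{MU} L) \to \pi_0(\Fp \otimes_{MU} L).
  \]
  The first map has image killed by $v_i$, and the second is an
  isomorphism for $i>0$. It is therefore enough to show that $1$ is in
  the image of $Q_n$ for $L=M$.

  The ring $\pi_*(\Fp \otimes_{MU} \Fp)$ is exterior on one class in
  each odd positive degree. In degree $2p^i-1$ the map $Q_i$ detects
  the indecomposable quotient: it vanishes on decomposables because all
  classes of lower degree come from the ring $k(i) \otimes_{MU} \Fp$.
  It is nonzero on the image of the conjugate Milnor generator, since
  for $L=MU \otimes \Fp$ it is the Milnor primitive. By (\ref{f:stein})
  and the Cartan formula, $\xi$ carries an indecomposable of degree
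  $2p^i-1$ to an indecomposable. The image of $\tau$ comes from the top
  cell of $MU/v_m$, so $Q_m$ is nonzero on it. Hence $Q_n$ is nonzero on
  the image of $\xi^{n-m}\tau$.

  By Proposition~\ref{prop:surjective}, $\xi^{n-m}\tau$ lifts to a class
  $z$ in the homotopy of $\Fp \otimes_{MU} M = W \otimes_F N$, and we
  may take $z$ of weight zero. The group $\pi_0(W \otimes_F N)$ is
  $\Fp[h_1,\dots,h_r]$ if $m=0$ and $\Fp$ if $m>0$. Its weight zero part
  is spanned by $1$, so $Q_n z$ is a nonzero multiple of $1$.
\end{proof}

The case $r=0$ is a well-known consequence of Steinberger's calculation
(\ref{f:stein}): an $E_2$-ring with $v_m \in I_m$ is $K(n)$-acyclic for
$n \geq m$.

\section{Central products}

In an $E_3$-ring every element is already central. This lets us treat
arbitrary products in the way that we treated $p$'th powers.

\begin{prop}\label{prop:squarezero}
  Let $Z$ be an $E_3$-ring and $x_1,\dots,x_r \in \pi_0 Z$. There is an
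  $E_2$-$Z$-algebra $\bar Z$ in which all products $x_i x_j$ vanish and
  which has, for each test module $N$, a $Z$-module map
  $\bar Z \to Z \otimes_F N$ preserving $1$.
\end{prop}

\begin{proof}
  Let $V$ be the sum of spheres spanned by the $x_j$, and let $Y$ be the
  free $E_3$-ring on classes $t_{ij}$ of weight $2$. We have $E_3$-maps
  $Y \to P_3(V) \to Z$ with $t_{ij} \mapsto x_i x_j$. Put
  $\bar Z=Z \otimes_Y \mb S$. By Lemma~\ref{lem:extend}, it suffices to
  show that $M=P_3(V) \otimes_F N$ is $w$-connective in each weight $w$.
  For $N=F/x_1$ this follows from (\ref{f:cohen}).

  For $N=\mb S$, the spectrum $M$ is a graded $E_1$-ring with
  $M_0=\mb S$. The bar construction commutes with relative tensor
  products, so
  \[
    \BAR M \simeq P_2(\Sigma V) \otimes_{P_1(\Sigma V)} \mb S.
  \]
  In weight $w \geq 1$ this is the cofiber of the multiplication
  \[
    P_2(\Sigma V)_{w-1} \otimes \Sigma V \to P_2(\Sigma V)_w.
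  \]
  This map of $w$-connective spectra is surjective on $\pi_w$, so
  $(\BAR M)_w$ is $(w+1)$-connective. The cofiber of
  $\Sigma M_w \to (\BAR M)_w$ is built from spectra
  $\Sigma^s M_{w_1} \otimes \dots \otimes M_{w_s}$ with $s \geq 2$,
  $w_i>0$ and $\sum w_i=w$. By induction on $w$ it is
  $(w+2)$-connective, and so $M_w$ is $w$-connective.
\end{proof}

\begin{thm}\label{thm:E3}
  Let $Z$ be an $E_3$-ring, $x_1,\dots,x_r \in \pi_0 Z$, and $R$ an
  $E_2$-$Z$-algebra, regarded as an $F$-module through $Z$. Suppose that
  \[
    v_m \in I_m+(x_1,\dots,x_r)^2 \quad\text{in } MU_* R.
  \]
  Then $1=0$ in $K(n)_*(R \otimes_F N)$ for every test module $N$ and
  every $n \geq m$.
\end{thm}

\begin{proof}
  The $E_2$-ring $R \otimes_Z \bar Z$ has $v_m \in I_m$ in its
  $MU$-homology, so it is $K(n)$-acyclic by the case $r=0$ of
  Theorem~\ref{thm:E2}. It maps to $R \otimes_F N$ preserving $1$.
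\end{proof}

\section{Single radicals}\label{sec:radicals}

At odd primes, the last two theorems already apply to the cofiber of a
single element. At $p=2$ we need one more step. It adapts the use of
James--Hopf maps in the proof of the nilpotence theorem
\cite[\S 3]{DHS}.

\begin{prop}\label{prop:james}
  Let $p=2$, let $R$ be an $E_2$-ring, and let $x \in \pi_0 R$. If
  $R \mm x$ is $K(n)$-acyclic, then so is $R/x$.
\end{prop}

\begin{proof}
  We may invert $g=1+x$ without changing $R/x$ or losing the
  hypothesis. The unit $g$ determines a map $S^2 \to B^2\GL_1 R$, and
  hence a monoidal local system of invertible $R$-modules on
  $\Omega S^2$. Its colimit is the $E_1$-ring
  $A=R \otimes_{\mb S[\Omega^2 S^2]} \mb S$. The map
  $F \to \mb S[\Omega^2 S^2]$ sending $x$ to $g-1$ induces a ring map
  $R \mm x \to A$, so $A$ is $K(n)$-acyclic.

  Pull the local system back to $\Omega S^3$ along the looped Hopf map.
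  Let $B_j$ be its colimit over the $j$'th stage $J_j S^2$ of the James
  filtration, so that $B_0=R$ and there are pairings
  $B_j \otimes_R B_i \to B_{i+j}$. The colimit over
  $S^1 \subset \Omega S^2$ is $M=R/x$. Since multiplication gives an
  equivalence $S^1 \times \Omega S^3 \simeq \Omega S^2$, the spectrum
  $A$ is the colimit of the $M \otimes_R B_j$.

  By compactness there is a $j$ such that $M \to M \otimes_R B_j$
  becomes null, as a map of $K(n) \otimes R$-modules, after tensoring
  with $K(n)$. Using the pairings, every map
  $M \otimes_R B_i \to M \otimes_R B_{i+j}$ is then zero in
  $K(n)$-homology. In particular, if $M_l=M \otimes_R B_{2^l-1}$, then
  $M_l \to M_{l+1}$ is zero in $K(n)$-homology for large $l$.

  The James--Hopf map gives a $2$-local fiber sequence
  \[
    J_{2^l-1}S^2 \to \Omega S^3 \to \Omega S^{2^{l+1}+1},
  \]
  and the part lying over the bottom sphere of the base is
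  $J_{2^{l+1}-1}S^2$. Pushing the local system forward makes $M_l$ a
  module over $\Lambda_l=\mb S[\Omega^2 S^{2^{l+1}+1}]$. It also
  identifies $M_{l+1}$ with the cofiber of the action of the bottom
  class $y_l \in \pi_{2^{l+1}-1}\Lambda_l$ on $M_l$.

  The degree of $y_l$ is odd, so $2=0$ in the $E_2$-ring
  $\Lambda_l[y_l^{-1}]$, which is therefore $K(n)$-acyclic. Thus $y_l$
  is nilpotent in $K(n)_*\Lambda_l$ and acts nilpotently on
  $K(n)_* M_l$. If $K(n)_* M_l \to K(n)_* M_{l+1}$ is zero, then $y_l$
  also acts surjectively, and $K(n)_* M_l=0$. This applies for large
  $l$, and then by descending induction to $M_0=R/x$.
\end{proof}

\begin{thm}\label{thm:radicals}
  Suppose that $k=2$ and $e \geq p$, or that $k \geq 3$ and $e \geq 2$.
  Let $R$ be an $E_k$-ring and $x \in \pi_* R$ an element of even degree
  such that $v_m \in I_m+(x^e)$ in $MU_* R$. Then $x$ is invertible in
  $K(n)_* R$ for all $n \geq m$.

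  In particular, if $x^e$ is congruent modulo $I_m$ to a unit times
  $v_m$, then $R$ is $K(n)$-acyclic for all $n>m$.
\end{thm}

\begin{proof}
  By the K\"unneth formula we may replace $R$ with $MUP \otimes R$, and
  so assume that $x$ has degree zero. Apply Theorem~\ref{thm:E2}, or
  Theorem~\ref{thm:E3} with $Z=R$. If $p$ is odd, we take $N=F/x$ and
  find that $1$ is a multiple of the central element $x$ of
  $K(n)_* R$. If $p=2$, we take $N=\mb S$ and apply
  Proposition~\ref{prop:james}. Under the final hypothesis we also have
  $x^e=0$ in $K(n)_* R$ for $n>m$.
\end{proof}

\begin{exam}\label{exam:unity}
  A primitive $p^j$'th root of unity is a root $\zeta$ of the cyclotomic
  polynomial. In $\mb Z[\zeta]$, the element $(1-\zeta)^{p^{j-1}(p-1)}$
  is a unit times $p$. An $E_2$-ring containing $\zeta$ is therefore
  $K(n)$-acyclic for all $n$ if $j \geq 2$. The same holds for an
  $E_3$-ring as soon as $p^j>2$.
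\end{exam}

\section{Regular rings}\label{sec:regular}

\begin{defn}
  An $E_2$-ring $R$ is \emph{regular local of height $n$} if it is even
  periodic, $\pi_0 R$ is a regular Noetherian local ring, and its formal
  group has height $n$ over the residue field.
\end{defn}

\begin{prop}\label{prop:regular}
  Let $R$ be regular local of height $n$, and let $y_1,\dots,y_d$ be a
  regular system of parameters for the maximal ideal $\mf m$ of
  $\pi_0 R$.
  \begin{enumerate}
  \item For $m<n$, we have $v_m \notin I_m+(y_1^p,\dots,y_d^p)$.
  \item If $R$ is an $E_2$-algebra over an even $E_3$-ring $Z$, and the
    $y_j$ come from $\pi_0 Z$, then $v_0,\dots,v_{n-1}$ are linearly
    independent in $\mf m/\mf m^2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  In the first case put $Z=R$. By (\ref{f:even}), the map $F \to Z$
  determined by the $y_j$ factors through $\mb S[y_1,\dots,y_d]$. Hence
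  $R \otimes_F \mb S$ maps, preserving $1$, to the $E_1$-ring
  \[
    \kappa=R \otimes_{\mb S[y_1,\dots,y_d]} \mb S,
    \qquad \pi_*\kappa=\pi_* R/\mf m.
  \]
  The ring $MU_*\kappa$ is nonzero, and in it $I_n$ vanishes and $v_n$
  is invertible. Thus $K(n)_*\kappa \neq 0$. Theorem~\ref{thm:E2} now
  gives the first statement. Theorem~\ref{thm:E3} gives
  $v_m \notin I_m+\mf m^2$ for all $m<n$, which is the second.
\end{proof}

For an $E_3$-ring, the second statement says that $v_0,\dots,v_{n-1}$
are part of a regular system of parameters. This fails for $E_2$-rings.
However, we can restore it by passing to a centralizer, at the cost of a
controlled increase in dimension.

\begin{thm}\label{thm:dimension}
  If the $E_2$-ring $R$ is regular local of height $n$, then
  $n \leq \dim \pi_0 R$.
\end{thm}

\begin{proof}
  Let $d=\dim \pi_0 R$. Localize $MUP \otimes R$ at the prime generated
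  by $\mf m$ in
  \[
    \pi_0(MUP \otimes R)=(\pi_0 R)[b_0^{\pm 1},b_1,b_2,\dots].
  \]
  The resulting local ring is a filtered colimit of flat extensions of
  $\pi_0 R$ whose maximal ideals are generated by $\mf m$. It is
  Noetherian \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA} and regular of
  dimension $d$, and the height is unchanged. We may therefore assume
  that $R$ is an $E_2$-$MUP$-algebra, and we work over $MUP$.

  Let $\rho$ be the dimension of the span of $v_0,\dots,v_{n-1}$ in
  $\mf m/\mf m^2$, and put $c=d-\rho$. Choose a regular system of
  parameters consisting of $\rho$ of the $v_i$ and elements
  $x_1,\dots,x_c$. By (\ref{f:even}) there is a map of
  $E_2$-$MUP$-algebras
  \[
    \phi\co P=MUP[x_1,\dots,x_c] \to R.
  \]
  Then $B=\mf z(\phi)$ is an $E_2$-algebra over the $E_3$-ring
  $Z=\mf z(P)$.

  Since $P$ is commutative, $\int_{S^1 \times \mb R} P$ is its Hochschild
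  homology over $MUP$. Its homotopy ring is exterior over $\pi_* P$ on
  classes $dx_1,\dots,dx_c$ of degree $1$, and these act trivially on
  $\pi_* R$ by evenness. The universal coefficient spectral sequence
  for the mapping spectrum in (\ref{f:center}) thus has the form
  \[
    (\pi_* R)[z_1,\dots,z_c] \Longrightarrow \pi_* B,
  \]
  where the $z_j$ have filtration $1$ and total degree $-2$. It is a
  module over the corresponding spectral sequence
  $(\pi_* P)[z_1,\dots,z_c] \Rightarrow \pi_* Z$. Both collapse by
  evenness.

  We can therefore lift the $x_j$ and, after rescaling, the $z_j$ to
  $\pi_0 Z$. The ring $\pi_0 B$ is complete for the ideal
  $(z_1,\dots,z_c)$, with associated graded
  $(\pi_0 R)[z_1,\dots,z_c]$. Hence $B$ is regular local of height $n$.
  It has a regular system of parameters consisting of the chosen $v_i$,
  the lifts of the $x_j$, and the $z_j$, all of which come from the even
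  $E_3$-ring $Z$.

  By Proposition~\ref{prop:regular}, the elements $v_0,\dots,v_{n-1}$
  span a subspace of dimension $n$ in $\mf m_B/\mf m_B^2$. The map to
  $\mf m/\mf m^2$ has kernel of dimension $c$ and carries this subspace
  onto one of dimension $\rho$. Thus $n \leq \rho+c=d$.
\end{proof}

\begin{cor}\label{cor:landweber}
  Let $R$ be an even periodic $E_2$-ring such that $\pi_0 R$ is regular
  Noetherian and the formal group has finite height over each residue
  field. Then $R$ is Landweber exact.
\end{cor}

\begin{proof}
  The question is local and is trivial in residue characteristic zero,
  so we may assume that $R$ is regular local of height $n$. If $\mf q$
  is a minimal prime over $I_n$, then $R_{\mf q}$ is also regular local
  of height $n$, so $\mf q$ has codimension at least $n$. Since
  $\pi_0 R$ is Cohen--Macaulay, $v_0,\dots,v_{n-1}$ is a regular
  sequence. Finally, $v_n$ is a unit.
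\end{proof}

\begin{cor}\label{cor:finite}
  Let $E$ be a Lubin--Tate theory of height $n$. Let $R$ be an even
  $E_2$-$E$-algebra such that $\pi_0 E \to \pi_0 R$ is a local map of
  complete regular local rings of dimension $n$ with the same residue
  field. Then $\pi_0 R$ is finite and free over $\pi_0 E$.
\end{cor}

\begin{proof}
  The regular parameters $v_0,\dots,v_{n-1}$ of $\pi_0 E$ form a regular
  sequence in $\pi_0 R$, so the quotient by them has finite length.
  Completeness gives finiteness, and the Auslander--Buchsbaum formula
  gives freeness.
\end{proof}

\begin{exam}
  Let $K$ be $E/I_n$ with any associative $E$-algebra structure. Its
  topological Hochschild cohomology over $E$ is an $E_2$-$E$-algebra.
  Angeltveit \cite{Ang} shows that its coefficient ring has the form
  \[
    E_*[\![q_0,\dots,q_{n-1}]\!]/(v_0-f_0,\dots,v_{n-1}-f_{n-1})
  \]
  for power series $f_i$ without constant term.
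  Corollary~\ref{cor:finite} applies, so this is always a finite free
  extension of $E_*$.
\end{exam}

\section{Twisted centers}

We now construct examples. For the rest of the paper $E$ is the
Lubin--Tate theory of height $n$ over $\overline{\mb F}_p$, and $\mf m$
is the maximal ideal of $E_0=\pi_0 E$. Let $X=(\mb{CP}^\infty)^r$, and
write
\[
  \Lambda=E^0(X)=E_0[\![q_0,\dots,q_{r-1}]\!],
  \qquad (q)=(q_0,\dots,q_{r-1}).
\]

A map $\alpha\co X \to B^2\GL_1 E$, or equivalently a class in
$(\mf{gl}_1 E)^2(X)$, classifies a local system of $E$-linear presentable
$\infty$-categories on $X$ with fiber $\Mod_E$. Let $\Gamma_\alpha$ be
its colimit, which is also its limit. This is the trivializing category
of \cite{Law}, except that $\alpha$ is only a map of spaces.

\begin{defn}
  The \emph{twisted center} $C_\alpha$ is the $E_2$-$E$-algebra of
  $E$-linear endomorphisms of the identity functor of $\Gamma_\alpha$.

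  Let $\mu_i\co X \times S^2 \to X$ be translation by $\mb{CP}^1$ in the
  $i$'th factor. The \emph{$i$'th monodromy}
  $g_i(\alpha) \in \Lambda^\times$ is the second component of
  $\mu_i^*\alpha$ in
  \[
    (\mf{gl}_1 E)^2(X \times S^2) \cong (\mf{gl}_1 E)^2(X) \oplus
    \Lambda^\times.
  \]
  We put $f_i=(g_i-1)/g_i(0)$ and $a_i=f_i(0)$.
\end{defn}

Note that $g_i(\alpha+\beta)=g_i(\alpha)g_i(\beta)$, and that $g_i(0)$
is the restriction of $\alpha$ to the $i$'th copy of $S^2$. Local systems
of $E$-modules on $X$ act on $\Gamma_\alpha$, and this gives an
$E_2$-map $E^X \to C_\alpha$.

\begin{prop}\label{prop:center}
  Suppose that $a_0,\dots,a_{r-1}$ lie in $\mf m$ and are linearly
  independent in $\mf m/\mf m^2$.
  \begin{enumerate}
  \item The ring $C_\alpha$ is even, and
    $\pi_0 C_\alpha=\Lambda/(f_0,\dots,f_{r-1})$ is regular local and
    finite free over $E_0$.
  \item In $\pi_0 C_\alpha$, the element $p$ does not lie in the ideal
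    generated by $\mf m^2$ and $q_0^p,\dots,q_{r-1}^p$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take sections along $X$ of the local system $\mu_i^*\alpha$. The
  result is a family of categories over $S^2$, classified by the image
  of $g_i$ in $\pi_2 B\Aut(\Gamma_\alpha)=(\pi_0 C_\alpha)^\times$. This
  family is constant, because $(\mu_i,\mathrm{pr}_2)$ is a
  self-equivalence of $X \times S^2$ over $S^2$. Thus $g_i=1$ and
  $f_i=0$ in $\pi_0 C_\alpha$.

  Since $\Gamma_\alpha$ is a colimit over $X$, the spectrum $C_\alpha$ is
  the limit over $X$ of the endomorphism algebras of the structure
  functors. The map $E^X \to C_\alpha$ is the limit of their unit maps.
  The algebra $A$ at the basepoint is, up to orientation, the Thom
  spectrum of the loop map $\Omega\alpha\co (S^1)^r \to B\GL_1 E$. As a
  module it is therefore
  \[
    A \simeq E/a_0 \otimes_E \dots \otimes_E E/a_{r-1},
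  \]
  with homotopy $E_*/(a_0,\dots,a_{r-1})$. The Atiyah--Hirzebruch
  spectral sequence for the limit collapses, and shows that $C_\alpha$
  is even. The map $\Lambda/(f_i) \to \pi_0 C_\alpha$ is an isomorphism
  on associated graded rings, since that of the source is a quotient of
  $(E_0/(a_i))[q_0,\dots,q_{r-1}]$ and that of the target is this
  polynomial ring. Both are complete, so the map is an isomorphism. The
  $f_i$ are part of a regular system of parameters of $\Lambda$, so the
  quotient is regular of dimension $n$, and
  Corollary~\ref{cor:finite} applies.

  For the second statement, let $\bar E$ be the $E_2$-$E$-algebra
  obtained by applying Proposition~\ref{prop:squarezero} to regular
  parameters of $E_0$. It has an $E$-module map, preserving $1$, to the
  residue field $\kappa$ of $E$ constructed in the proof of
  Proposition~\ref{prop:regular}. If the statement fails, then
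  $p \in (q_0^p,\dots,q_{r-1}^p)$ in the $E_2$-ring
  $R=C_\alpha \otimes_E \bar E$, and $R \mm q$ is $K(n)$-acyclic by
  Theorem~\ref{thm:E2}.

  On the other hand, the composite $E^X \to C_\alpha \to A$ factors
  through evaluation $E^X \to E$, an $E_2$-map that kills the $q_i$. We
  obtain maps preserving $1$:
  \[
    R \mm q \to A \otimes_E \bar E \to A \otimes_E \kappa.
  \]
  The $a_i$ vanish in $\kappa$, so $\kappa \to A \otimes_E \kappa$ is
  split injective. Hence $1 \neq 0$ in $K(n)_*(A \otimes_E \kappa)$,
  which is a contradiction.
\end{proof}

The space $B^2\GL_1 E$ has no odd homotopy groups, so maps to it extend
over even cells. In particular, for $r=1$ any element of $\mf m$ can be
realized as $a_0$. We can also vary the higher coefficients of the
$f_i$.

\begin{lem}\label{lem:vary}
  Let $q^b=\prod q_i^{b_i}$ be a monomial of total degree $|b| \geq 2$,
  and let $c \in E_0$. There is a class $\beta$, trivial on the
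  $(2|b|-1)$-skeleton of $X$, such that $g_i(\beta)=1$ if $b_i=0$ and
  \[
    g_i(\beta) \in 1+\frac{q^b}{q_i}\big(b_i c+(q)\big)
    \quad\text{if } b_i>0.
  \]
\end{lem}

\begin{proof}
  We may omit the factors of $X$ with $b_i=0$, and pull back along the
  projection afterwards. Let $X_b$ be the smash product of the spaces
  $\mb{CP}^\infty/\mb{CP}^{b_i-1}$, where $\mb{CP}^{-1}$ is empty. It has
  even cells, starting in dimension $2|b|$. Extend
  $c \in \pi_{2|b|}B^2\GL_1 E \cong E_0$ from the bottom cell to $X_b$,
  and let $\beta$ be the pullback to $X$.

  Let $b'$ be the exponent of $q^b/q_i$. By cellular approximation in
  the $i$'th factor, the stable map $\Sigma^2 X_+ \to X_+$ induced by
  $\mu_i$ descends to a map $\Sigma^2 X_{b'} \to X_b$. It has degree
  $b_i$ on the bottom cell, because $H_*\mb{CP}^\infty$ is a divided
  power algebra. Thus $g_i(\beta)-1$ is pulled back from $X_{b'}$ and
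  restricts to $b_i c$ on its bottom cell.
\end{proof}

\section{Tame roots}

Lemma~\ref{lem:vary} lets us change $(f_0,\dots,f_{r-1})$, to leading
order, by the gradient of a polynomial. With one variable this misses
the coefficient of $q_0^{p-1}$ modulo $p$, which is why $\zeta_p$
requires several. Give $q_i$ weight $p^i$, and put
\[
  s_i=q_0 q_1 \cdots q_{i-1}, \qquad
  D=\sum_{i<r} s_i^{p-1}\frac{\partial}{\partial q_i}, \qquad
  \Phi(\alpha)=\sum_{i<r} s_i^{p-1} f_i(\alpha).
\]
Here $s_0=1$, the weight of $s_i^{p-1}$ is $p^i-1$, and $D$ lowers
weights by one.

\begin{lem}\label{lem:D}
  Every polynomial in $E_0[q_0,\dots,q_{r-1}]$ that is homogeneous of
  weight $N$ is congruent modulo $(p,s_r^{p-1})$ to $Dw$, for some $w$
  homogeneous of weight $N+1$.
\end{lem}

\begin{proof}
  Modulo $p$, the operator $D$ is linear over
  $(E_0/p)[q_0^p,\dots,q_{r-1}^p]$. A basis over this subring is given
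  by the monomials $q^{[l]}$, for $0 \leq l<p^r$, whose exponents are
  the base $p$ digits of $l$. For $l>0$ we have
  \[
    Dq^{[l]} \equiv \delta\, q^{[l-1]} \pmod{q_0^p,\dots,q_{r-1}^p},
  \]
  where $\delta$ is the lowest nonzero digit of $l$. By the graded
  Nakayama lemma, the cokernel of $D$ is generated by
  $q^{[p^r-1]}=s_r^{p-1}$.
\end{proof}

\begin{thm}\label{thm:exist}
  For $1 \leq e<p$ there is an even $E_2$-$E$-algebra $C$ such that
  $\pi_0 C$ is regular local and finite free over $E_0$, and $p$ is a
  unit times an $e$'th power in $\pi_0 C$.
\end{thm}

\begin{proof}
  Begin with $r=1$ and a class $\alpha$ with $a_0=p$. If $e \leq p-2$,
  then Lemma~\ref{lem:vary} for $b=2,\dots,e+1$ lets us prescribe the
  coefficients of $q_0,\dots,q_0^e$ in $f_0$ one after another. We
  arrange that $f_0=p+q_0^e\cdot\text{unit}$ and take $C=C_\alpha$.

  Now let $e=p-1$. Suppose that we have a class $\alpha$ on
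  $(\mb{CP}^\infty)^r$ such that $a_0,\dots,a_{r-1}$ are independent in
  $\mf m/\mf m^2$, and such that
  \begin{equation}\label{eq:normal}
    \Phi(\alpha)=pu+s_r^{p-1}h+(\text{terms of weight} \geq N)
  \end{equation}
  for some $u \in 1+(q)$, $h \in \Lambda$ and $N \geq p^{r-1}$. Our
  initial class satisfies this with $r=N=1$.

  We first show how to increase $N$. By Lemma~\ref{lem:D}, the error
  term of weight $N$ is congruent to $-Dw$ modulo $(p,s_r^{p-1})$, where
  $w$ has weight $N+1$. Since $N+1>p^{r-1}$, the polynomial $w$ has no
  linear terms. Let $\beta$ be the sum of the classes that
  Lemma~\ref{lem:vary} associates to its terms. We have
  \[
    f_i(\alpha+\beta)-f_i(\alpha)
    =\frac{g_i(\alpha)}{g_i(\alpha)(0)}\big(g_i(\beta)-1\big).
  \]
  This has no constant term, and it equals $\partial w/\partial q_i$
  modulo terms of weight greater than $N+1-p^i$. So adding $\beta$ leaves
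  the $a_i$ unchanged, and it changes $\Phi$ by $Dw$ modulo terms of
  weight greater than $N$. After altering $u$ and $s_r^{p-1}h$ in weight
  $N$, we obtain \eqref{eq:normal} for $N+1$.

  The successive corrections vanish on larger and larger skeleta, and
  each coefficient of $g_i(\alpha)$ depends only on the restriction of
  $\alpha$ to a finite skeleton. In the limit we obtain a class with
  \[
    \Phi(\alpha)=pu+s_r^{p-1}h,
  \]
  and hence $pu=-s_r^{p-1}h$ in $\pi_0 C_\alpha$. If $h(0)$ is a unit,
  we are done by Proposition~\ref{prop:center}.

  Otherwise put $a_r=-h(0) \in \mf m$. We claim that $a_0,\dots,a_r$
  are independent in $\mf m/\mf m^2$. If not, then
  $h(0) \in \mf m^2+(a_0,\dots,a_{r-1})$. The relations $f_i=0$ put
  $a_0,\dots,a_{r-1}$ in the ideal $(q)$ of $\pi_0 C_\alpha$, so $h$
  lies in the ideal generated by $\mf m^2$ and $(q)$. Since
  $s_r^{p-1}q_i$ is divisible by $q_i^p$, this contradicts the second
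  part of Proposition~\ref{prop:center}.

  Now adjoin one more factor $\mb{CP}^\infty$, and add to $\alpha$ a
  class pulled back from that factor with $f_r(0)=a_r$. The earlier
  $f_i$ do not change, and $\Phi$ becomes $pu+s_r^{p-1}(h+f_r)$. The
  series $h+f_r$ has no constant term, so the second summand has weight
  at least $p^r$. This is \eqref{eq:normal} for $r+1$ variables, with
  $N=p^r$. We can repeat the process, and it must stop with $r \leq n$
  because $\mf m/\mf m^2$ has dimension $n$.
\end{proof}

\begin{thm}\label{thm:main}
  Let $\cO$ be the ring of integers in a finite extension of $\mb Q_p$
  with ramification index $e$, and let $2 \leq k \leq \infty$ and
  $1 \leq n<\infty$. The following are equivalent.
  \begin{enumerate}
  \item There is an $E_k$-ring $R$ with $K(n)_* R \neq 0$ and a ring map
    $\cO \to \pi_0 R$.
  \item There is a nonzero $E_k$-$E$-algebra $R$, finite and free as an
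    $E$-module, with a ring map $\cO \to \pi_0 R$.
  \item Either $e=1$, or $k=2$ and $e<p$.
  \end{enumerate}
\end{thm}

\begin{proof}
  A ring as in the second statement is $K(n)$-local, so it satisfies the
  first. The first statement implies the third by
  Theorem~\ref{thm:radicals}, with $m=0$ and $x$ the image of a
  uniformizer.

  Assume the third, and let $W$ be the ring of Witt vectors of the
  residue field of $\cO$. It embeds in $E_0$, so if $e=1$ we can take
  $R=E$. If $e<p$ the extension is tame, so $\cO=W[x]/(x^e-pc)$ for a
  unit $c$ of $W$. Take $R=C$ from Theorem~\ref{thm:exist}. The ring
  $\pi_0 C$ is complete local with residue field $\overline{\mb F}_p$,
  so its units are $e$'th powers. Hence $pc$ is an $e$'th power in it.
\end{proof}

\begin{exam}\label{exam:tower}
  Let $A_{n,j}$ be the $E_0$-algebra classifying full Drinfeld level
  $p^j$ structures, for $j \geq 1$. It is regular local of dimension $n$
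  \cite{Dri}. We claim that it is $\pi_0$ of an even $E_2$-$E$-algebra
  if and only if $n=j=1$.

  The $p$-series factors over $A_{n,j}$, and this expresses $p$ as a
  unit times a product of $p^n-1$ elements of the maximal ideal. If
  $n \geq 2$ then $p^n-1>n(p-1)$, so $p$ lies in the ideal generated by
  the $p$'th powers of a regular system of parameters.
  Proposition~\ref{prop:regular} rules this out. If $n=1$ then
  $A_{1,j}=E_0[\zeta_{p^j}]$. For $j \geq 2$ this is ruled out by
  Example~\ref{exam:unity}. For $j=1$ it is the ring constructed in
  Theorem~\ref{thm:exist} with $e=p-1$, where necessarily $r=1$ and
  $q_0$ is a uniformizer.
\end{exam}

\end{document}
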